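\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bS}{\boldsymbol{\Sigma}^1_3}
\newcommand{\head}[1]{\medskip\noindent #1}
\begin{document}
\title{A Short Proof that $L[T_2]$ Has Countably Many Reals when $u_2=\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hjorth's theorem on the reals of $L[T_2]$ follows from one condensation argument, applied first to the shift maps on $u_\omega$ and then to the tree.\footnote{2020 {\em Mathematics Subject Classification.} Primary 03E15; Secondary 03E45, 03E55. {\em Key words and phrases.} Sharps, shift maps, condensation, Martin--Solovay tree.}
\end{abstract}

\head{\bf 1. Introduction and Notation.}

Our background theory is ZFC together with ``every real has a sharp''.

The work of Martin and Solovay [5] represents the complete $\Sigma^1_3$ set as the projection of a tree $T_2$ on $\omega\times u_\omega$. Hjorth [1] proved that if $u_2=\aleph_2$, then $L[T_2]$ has only countably many reals, for any version of the tree which is $\Sigma^1_3$ in the codes. He collapses the union of a chain of elementary submodels to a model $N$ and passes to a L\'evy collapse extension of $N$, in which $T_2^N$ is unchanged. He then computes $\Sigma^1_3$ truth in that extension, using an auxiliary tree whose branches build models with indiscernibles.

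We keep Hjorth's chain, and his aim of constructing the collapsed tree from a real. The extension of $N$, the auxiliary tree and the computation of $\Sigma^1_3$ truth are all dropped. The shift maps can be read off from sharps, and for a tree defined from them this is all that condensation needs. The general case follows by feeding the result for the shift maps back into the same argument.

The new proof is Section 2. The rest of this section is classical background. We include proofs of the two results, 1.3 and 1.5, on which we rely.

\head{1.1. Definition:} $I_x$ is the class of Silver indiscernibles for $L[x]$. The {\em uniform indiscernibles} $u_1=\omega_1,u_2,\ldots$ are the ordinals lying in $I_x$ for every real $x$.

Formulas interpreted in $L[x]$ may mention $x$. We use the basic facts about sharps (see [3], \S9):

(a) $I_x$ is closed and contains all uncountable cardinals. If $\kappa\in I_x$, then $\kappa$ is inaccessible in $L[x]$, $L_\kappa[x]\prec L[x]$, and the members of $I_x\setminus\kappa$ are indiscernible in $L[x]$ over the ordinals below $\kappa$.

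(b) If $x^\sharp\in L[y]$, then every uncountable cardinal of $L[y]$ is in $I_x$.

(c) The following set belongs to $L[x^\sharp]$:
\[
\{(\varphi,\gamma,\delta):\gamma,\delta<\omega_1\text{ and }L[x]\models\varphi(\gamma,\delta,u_1,\ldots,u_n)\}.
\]
Here $n$ varies with $\varphi$. To get (c) from (a) and (b), replace the $u_i$ by the first $\omega$ cardinals of $L[x^\sharp]$ from $\omega_1^V$ on, and replace $L[x]$ by $L_\kappa[x]$, where $\kappa$ is their supremum.

\head{1.2. Notation:} A {\em term} $\tau$ is a formula defining in each $L[x]$ a function $\tau^x$ from tuples of ordinals to ordinals, with default value $0$. Terms are identified with integers. A term over one of the reals $x_k$ translates into a term over their join $\bigoplus_k x_k$. For $\tau$ of arity $n+1$ and $\gamma<\omega_1$, put
\[
e_x(\tau,\gamma)=\tau^x(\gamma,u_1,\ldots,u_n).
\]
By (a), $e_x$ maps $\omega\times\omega_1$ into $u_\omega$.

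A set $A\subseteq u_\omega$ is {\em $\bS$ in the codes} if $\{(\tau,x):e_x(\tau,0)\in A\}$ is $\bS$. The usual codes [4] carry $x^\sharp$ in place of $x$. This makes no difference, as the graph of $x\mapsto x^\sharp$ is $\Pi^1_2$. We identify $L_{u_\omega}$ with $u_\omega$ by the canonical wellorder of $L$, so that relations on $u_\omega$ and trees on $\omega\times u_\omega$ are subsets of $u_\omega$. All that we assume of $T_2$ is that it is $\bS$ in the codes.

\medskip
For a singleton $B$, the next lemma is Solovay's representation of the ordinals below $u_\omega$. The usual induction handles larger sets as well; a form of this is implicit in [1].

\head{1.3. Covering Lemma:} If $B\subseteq u_{n+1}$ and $|B|<\mathrm{cf}(u_2)$, then there are a real $x$ and a term $\tau$ with $B\subseteq\{\tau^x(\gamma,u_1,\ldots,u_n):\gamma<\omega_1\}$.

\head{Proof:} Write $\kappa^{+x}$ for $(\kappa^+)^{L[x]}$. For $n\geq1$ we have $u_n^{+x}<u_{n+1}$ by (a). Moreover
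\[
u_{n+1}=\sup_x u_n^{+x}.
\]
Indeed, for any $x$ the supremum can be taken over the reals computing $x^\sharp$, so by (b) it lies in $I_x$. It is thus a uniform indiscernible above $u_n$.

Now induct on $n$, the case $n=0$ being trivial. For each $\beta\in B$ choose $x_\beta$ with $\beta<u_n^{+x_\beta}$. Since $|B|<\mathrm{cf}(u_2)$, a single $x$ satisfies $u_1^{+x_\beta}<u_1^{+x}$ for all $\beta\in B$. By indiscernibility in $L[x\oplus x_\beta]$, also $u_n^{+x_\beta}<u_n^{+x}$. So $B\subseteq u_n^{+x}$.

By (a) and (b), $L[x^\sharp]$ contains a surjection from $u_n$ onto $u_n^{+x}$. The least one, $f$, is definable there from $u_n$. Write $B=f[B']$ with $|B'|=|B|$, and let $y,\sigma$ cover $B'\subseteq u_n$ by the inductive hypothesis. Then $B$ is covered by the values $f(\sigma^y(\gamma,u_1,\ldots,u_{n-1}))$, and these are given by a term over $x^\sharp\oplus y$. $\Box$

\head{1.4. Definition:} For $k\geq1$, the {\em shift map} $j_k:u_\omega\to u_\omega$ is given by
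\[
j_k(\tau^x(\gamma,u_1,\ldots,u_n))=\tau^x(\gamma,u_1',\ldots,u_n'),
\]
where $\gamma<\omega_1$, $u_i'=u_i$ for $i<k$, and $u_i'=u_{i+1}$ for $i\geq k$. It is well defined by indiscernibility. By 1.3 it is total, and $u_k$ is the least ordinal it moves. Let
\[
J=\{(k,\alpha,j_k(\alpha)):k\geq1,\ \alpha<u_\omega\}.
\]

\head{1.5. Theorem (Martin--Solovay [5]):} Every $\bS$ set is the projection $p[U]$ of a tree $U$ belonging to $L[J,r]$ for some real $r$.

\head{Proof:} It is enough to treat a $\Pi^1_2(r)$ set $P$. The Kleene--Brouwer normal form assigns to each real $z$ and each $t\in\omega^n$, $n\geq1$, a linear order $<_{z,t}$ of $\{0,\ldots,n-1\}$ with largest element $0$. This order is computed from $r$, $z{\restriction}n$ and $t$, it grows as $t$ is extended, and $z\notin P$ iff $\bigcup_n<_{z,v\restriction n}$ is a wellorder for some $v\in\omega^\omega$.

For $n\geq2$ let $t^-=t{\restriction}(n-1)$, and let $k(z,t)<n$ be the position of $n-1$ in $<_{z,t}$, counting from $1$. The Shoenfield tree $S_z$ has as nodes the pairs $(t,a)$, where $a$ is a set of $|t|\geq1$ ordinals. The parent of $(t,a)$ is $(t^-,a^-)$, where $a^-$ omits the $k(z,t)$th element of $a$. A branch amounts to a $v$ together with an embedding of $\bigcup_n<_{z,v\restriction n}$ into the ordinals. We show that $z\in P$ iff there are ordinals $\beta_t<u_{|t|+1}$ with
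\[
\beta_t<j_{k(z,t)}(\beta_{t^-})\quad\text{whenever }|t|\geq2. \tag{$*$}
\]
This suffices, since these requirements define a tree in $L[J,r]$.

If $z\in P$, then $S_z$ is wellfounded, with rank function definable in $L[z\oplus r]$. Let $\beta_t$ be the rank of $(t,\{u_1,\ldots,u_{|t|}\})$. The descendants of this node use no ordinal above $u_{|t|}$, so $\beta_t<u_{|t|+1}$. The rank of its parent is $j_{k(z,t)}(\beta_{t^-})$, so $(*)$ holds.

Conversely, given $(*)$, write $\beta_t=\tau_t^{x_t}(\gamma_t,u_1,\ldots,u_{|t|})$ by 1.3. When $a$ consists of uniform indiscernibles, give $(t,a)$ the value $\tau_t^{x_t}(\gamma_t,a)$. By $(*)$ and indiscernibility, these values decrease from parent to child. Every wellorder embeds into the uniform indiscernibles, so $z\notin P$ would give an infinite descending sequence of ordinals. $\Box$

\bigskip
\head{\bf 2. The Case $u_2=\aleph_2$.}

\head{2.1. Theorem:} Assume $u_2=\aleph_2$. Let $A\subseteq u_\omega$ be $\bS$ in the codes, and let $r$ be a real. Then:

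(1) every subset of $\omega_1$ in $L[A,r]$ is constructible from a real;

(2) every countable ordinal has only countably many subsets in $L[A,r]$.

\noindent In particular, $L[T_2]$ has only countably many reals.

\head{Proof:} Call $Z\subseteq u_\omega$ {\em tame} if, for every real $x$, the set $e_x^{-1}[Z]\subseteq\omega\times\omega_1$ is constructible from a real.

\head{Claim 1:} If $Z$ is tame, then (1) and (2) hold of $L[Z,r]$ for every real $r$.

Every $B\subseteq u_\omega$ of size $\aleph_1$ is contained in some $\mathrm{ran}(e_x)$: apply 1.3 to each $B\cap u_{n+1}$ and join the resulting reals. This is the only use of $u_2=\aleph_2$.

Let $E\subseteq\omega_1$ lie in $L_\theta[Z,r]$, with $\theta>u_\omega$ regular. Choose alternately elementary substructures $X_0\subseteq X_1\subseteq\cdots$ of $(L_\theta[Z,r],\in,Z,r)$, each of size $\aleph_1$, and reals $x_0,x_1,\ldots$, so that
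\[
\omega_1\cup\{E\}\subseteq X_0,\qquad X_k\cap u_\omega\subseteq\mathrm{ran}(e_{x_k})\subseteq X_{k+1}.
\]
Let $X=\bigcup_kX_k$ and $x=\bigoplus_kx_k$. Let $K$ be the set of translations of terms over the various $x_k$ into terms over $x$. Then
\[
X\cap u_\omega=\bigcup_k\mathrm{ran}(e_{x_k})=e_x[K\times\omega_1].
\]
By condensation, the transitive collapse $\pi$ maps $X$ onto some $L_{\bar\theta}[\bar Z,r]$, where $\bar Z=\pi[Z\cap X]$. Since $\omega_1\subseteq X$, we have $\pi(E)=E$.

By tameness there is a real $y$ such that $L[y]$ contains $e_x^{-1}[Z]$, $x^\sharp$, $K$ and $r$. By (c), $L[y]$ contains the relation $e_x(\sigma,\gamma)<e_x(\tau,\delta)$ on $K\times\omega_1$. The rank function of this relation is $\pi\circ e_x$, and it maps $e_x^{-1}[Z]\cap(K\times\omega_1)$ onto $\bar Z$. Hence $\bar Z\in L[y]$, and so $E\in L_{\bar\theta}[\bar Z,r]\subseteq L[y]$. This proves (1).

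If (2) failed, $L[Z,r]$ would contain an $\omega_1$-sequence of distinct subsets of a countable ordinal. By (1) that sequence would lie in some $L[y]$. But $\omega_1$ is inaccessible in $L[y]$.

\head{Claim 2:} $J$ is tame.

Given a term $\tau$, let $\sigma$ be the term for the middle coordinate of its value, when that value is a triple. By 1.4, $e_x(\tau,\gamma)\in J$ iff for some $k\geq1$,
\[
L[x]\models\tau(\gamma,u_1,\ldots,u_n)=\bigl(k,\ \sigma(\gamma,u_1,\ldots,u_n),\ \sigma(\gamma,u_1',\ldots,u_n')\bigr),
\]
where the $u_i'$ are the shifted indiscernibles for $j_k$. So $e_x^{-1}[J]\in L[x^\sharp]$ by (c).

\medskip
Claims 1 and 2 already prove the theorem for the trees defined from shift maps, such as the one in [6], \S2.2, since these lie in $L[J]$. One more step covers every other version.

\head{Claim 3:} $A$ is tame.

Fix $x$. Let WO be the set of codes $v$ for countable ordinals $|v|$, and let
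\[
C=\{(\tau,v):v\in\mathrm{WO}\text{ and }e_x(\tau,|v|)\in A\}.
\]
There is a recursive map $\tau\mapsto\tau^*$ with $e_x(\tau,|v|)=e_{x\oplus v}(\tau^*,0)$ for $v\in\mathrm{WO}$, so $C$ is $\bS$. By 1.5, $C=p[U]$ for a tree $U$ in some $W=L[J,s]$, with $s$ a real. By Claims 1 and 2, $W$ satisfies (1) and (2). It therefore suffices to show that $e_x^{-1}[A]\in W$.

This is a standard absoluteness argument. Let $\gamma<\omega_1$. By (2), every condition in $\mathrm{Coll}(\omega,\gamma+1)$ belongs to a $W$-generic filter $g\in V$. The model $W[g]$ contains a code for $\gamma$, and it is correct about membership in $p[U]$, by absoluteness of wellfoundedness. Thus $e_x(\tau,\gamma)\in A$ iff, over $W$,
\[
\mathrm{Coll}(\omega,\gamma+1)\text{ forces ``}(\tau,v)\in p[U]\text{ for some }v\in\mathrm{WO}\text{ with }|v|=\gamma\text{''}.
\]
This defines $e_x^{-1}[A]$ in $W$, as required.

\medskip
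The theorem now follows from Claims 1 and 3. $\Box$

\head{2.2. Corollaries:} Assume $u_2=\aleph_2$. Then:

(i) $\omega_1$ is inaccessible in $L[T_2]$;

(ii) every uncountable $\bS$ set has a perfect subset (cf.\ [1], 2.2).

\head{Proof:} Part (i) is immediate from (2). For (ii), write the set as $p[U]$ with $U\in L[J,r]$. By Claims 1 and 2, it is not contained in $L[U]$. The Mansfield--Solovay theorem (see [3], \S14) states that $p[U]$ has a perfect subset whenever $p[U]\not\subseteq L[U]$. $\Box$

\head{2.3. Remark:} Hjorth later showed that $L[T_2]$ is independent of the choice of tree, assuming $\boldsymbol{\Pi}^1_2$ determinacy [2]. Claim 3 needs no result of that kind. It places in a model $L[J,s]$ only the pullback $e_x^{-1}[A]$, which is essentially a subset of $\omega_1$, and Claim 1 does the rest.

\end{document}
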